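# A FUNDAMENTAL THEOREM OF ASSET PRICING FOR AMERICAN OPTIONS IN CONTINUOUS TIME

Claude

*Autonomous unpublished manuscript*

We study a general semimartingale market in which finitely many European and American options can be bought or sold at time zero. The first main result, Theorem 2.3, is a fundamental theorem of asset pricing: every price vector in the relative interior of the arbitrage-free set is reproduced exactly by one equivalent σ-martingale measure, with American options valued by optimal stopping. The second main result, Theorem 2.5, is a pricing–hedging duality for portfolios of long and short positions. All bounded continuous payoffs and all puts are covered.

Earlier general theorems with several traded American options are set in finite discrete time, and those allowing short positions change the filtration. Here the pricing measure lives on the given filtration whenever that filtration is conditionally atomless, for instance when it carries a Brownian motion. For an arbitrary filtration it suffices to add one independent Brownian motion.

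**1. Introduction.** For dynamically traded assets, Delbaen and Schachermayer (1994, 1998) characterize the absence of free lunches with vanishing risk by the existence of an equivalent σ-martingale measure. The price of a European option is a linear constraint on this measure. American options are harder, because the value $\sup_\tau E_Q g_\tau$ is convex but not affine in $Q$. The measures that reproduce a quoted price need not form a convex set, and the usual separation argument does not produce one. In finite discrete time, this difficulty has been resolved by Bayraktar and Zhou (2016, 2019) and by Acciaio, Beiglböck, Kolosov and Pammer (2026).

Traded American options can be exercised at any time. To our knowledge, the corresponding theorem in continuous time has remained open. We prove it under a reference probability and show that, under a mild condition, the filtration need not be changed.

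Let $(\Omega,\mathcal F_T,P;\mathbf F)$ be a stochastic basis satisfying the usual conditions, with horizon $T>0$ and trivial $\mathcal F_0$. Discounted asset prices form an $\mathbb R^d$-valued semimartingale $S$. A predictable $S$-integrable process $H$ is *admissible* if $H\cdot S$ is bounded below by a constant. We assume that the set $\mathcal M^0$ of equivalent σ-martingale measures for $S$ is nonempty.

There are $N$ options, indexed by the disjoint union $I_e\cup I_a$. A European option $i\in I_e$ pays an $\mathcal F_T$-measurable amount $g^i_T$. An American option $i\in I_a$ pays $g^i_t$ if exercised at $t$, where $g^i$ is adapted and càdlàg. An earlier maturity is modelled by stopping $g^i$. All payoffs are discounted and bounded in absolute value by a constant $\Gamma$.

A *position* is a vector $\varphi\in\mathbb R^N$. Put $|\varphi|=\sum_i|\varphi_i|$ and $I_\pm=\{i\in I_a:\pm\varphi_i>0\}$. The trader may exercise a long position gradually. This is described by an *exercise process*, that is, an adapted, nondecreasing, right-continuous $\nu$ with $\nu_{0-}=0$ and $\nu_T=1$. The short positions are exercised by their holders at times $\theta\in[0,T]^{I_-}$, which the trader observes as they occur.

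Accordingly, a *strategy* assigns to each $\theta$ an admissible $H^\theta$ and exercise processes $\nu^{\theta,i}$, $i\in I_+$, subject to two conditions for every $t$:

- $H^\theta=H^{\theta'}$ on $[0,t]$ if, for each $i$, either $\theta_i=\theta_i'$ or both are $\ge t$;
- $\nu^\theta=\nu^{\theta'}$ on $[0,t]$ if, for each $i$, either $\theta_i=\theta_i'$ or both are $>t$.

Its payoff is

$$\Pi(\theta)=(H^\theta\cdot S)_T+\sum_{i\in I_e}\varphi_i g^i_T+\sum_{i\in I_+}\varphi_i\int_{[0,T]}g^i\,d\nu^{\theta,i}+\sum_{i\in I_-}\varphi_i g^i_{\theta_i}.$$

The strategy *guarantees* a random variable $\xi$ if $\Pi(\theta)\ge\xi$ a.s. for every $\theta$. An *arbitrage* at the prices $p\in\mathbb R^N$ is a strategy that guarantees $\varphi\cdot p+\xi$, where $\xi\ge0$ and $P(\xi>0)>0$. It is a *sure profit* if $\xi$ can be taken constant. We write $\mathcal A$ for the set of prices admitting no arbitrage.

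**2. Main results.** Bayraktar and Zhou (2016) prove a fundamental theorem for American options that can only be bought. Bayraktar and Zhou (2019) also allow short positions. Their pricing measures live on a space enlarged by the exercise times, and their strict no-arbitrage condition requires a bid–ask spread. Acciaio, Beiglböck, Kolosov and Pammer (2026) obtain exact calibration for arbitrary families of options in a model-free setting, where the filtration is constructed together with the measure. All three papers work in finite discrete time.

The role of the filtration was discovered by Hobson and Neuberger (2017): models on the natural filtration may fail to attain the superhedging price of a single American option. Aksamit, Deng, Obłój and Tan (2019) and, in continuous time, Guo and Obłój (2025) recover the duality for one such option by passing to richer models.

We need one condition on the payoffs. A *grid* is a sequence of $\mathbf F$-stopping times $0=\sigma_0\le\sigma_1\le\cdots\le T$ such that $\sigma_k<\sigma_{k+1}$ on $\{\sigma_k<T\}$ and, almost surely, $\sigma_k=T$ for all large $k$.

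DEFINITION 2.1. A payoff process $g$ is *regular* if, for every $\varepsilon>0$, there are a grid and an optional $\mathbb R^d$-valued process $\delta$ such that, almost surely,

$$g_t\le g_u+\delta_t\cdot(S_u-S_t)+\varepsilon\qquad\text{whenever }\sigma_k<t\le u\le\sigma_{k+1}.\tag{2.1}$$

Every payoff without negative jumps, in particular every continuous payoff, is regular. Take $\delta=0$ and $\sigma_{k+1}=\inf\{t>\sigma_k:|g_t-g_{\sigma_k}|>\varepsilon/2\}\wedge T$.

Puts are regular whatever the jumps of $S$. Let $g_t=(K_t-a\cdot S_t)^+$, stopped at a maturity $T'$, where $a\cdot S\ge0$ and the discounted strike $K$ is bounded, continuous and adapted. Choose a grid containing $T'$ on whose cells $K$ oscillates by at most $\varepsilon$, and take $\delta_t=a\,1_{\{g_t>0,\ t<T'\}}$.

*From now on, all American payoffs are assumed to be regular.* The next notion is taken from Delbaen (2021).

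DEFINITION 2.2. A filtration $(\mathcal G_t)$ is *conditionally atomless* if, for all $s<t$, there is a uniformly distributed $\mathcal G_t$-measurable random variable independent of $\mathcal G_s$.

This holds for every filtration carrying a Brownian motion. We fix a *model basis*, with conditionally atomless filtration $\mathbf G=(\mathcal G_t)$, in either of two ways:

(a) if $\mathbf F$ is conditionally atomless, we may take the given basis;

(b) in any case, we may take its product with Wiener space, with the usual augmentation.

In both cases $\mathcal G_0$ is trivial, and the trader uses only $\mathbf F$ and the observed exercises. Let $\mathcal M$ be the set of equivalent σ-martingale measures for $S$ on the model basis. For $Q\in\mathcal M$, put

$$V_i(Q)=E_Q\,g^i_T\quad(i\in I_e),\qquad V_i(Q)=\sup_\tau E_Q\,g^i_\tau\quad(i\in I_a),$$

where $\tau\le T$ ranges over the $\mathbf G$-stopping times. Let $\mathcal K=\{V(Q):Q\in\mathcal M\}$. We denote by ri the interior relative to the affine hull.

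THEOREM 2.3. *The closure $\overline{\mathcal K}$ is compact and convex, and it is the set of prices admitting no sure profit. Moreover,*

$$\operatorname{ri}\overline{\mathcal K}\ \subseteq\ \mathcal K\ \subseteq\ \mathcal A\ \subseteq\ \overline{\mathcal K}.\tag{2.2}$$

*In particular, $\operatorname{ri}\mathcal A=\operatorname{ri}\mathcal K$, and for every $p\in\operatorname{ri}\mathcal A$ there is a $Q\in\mathcal M$ with $V(Q)=p$.*

Thus absence of arbitrage and exact calibration are equivalent outside the relative boundary of a convex set. In case (a), the calibrating measure is an ordinary equivalent σ-martingale measure on the given filtration. Since we keep a reference probability, the theorem complements the model-free result of Acciaio, Beiglböck, Kolosov and Pammer (2026) and does not contain it.

With bid prices $b$ and ask prices $a$, arbitrage is defined by replacing $\varphi\cdot p$ with $\sum_i(\varphi_i^+a_i-\varphi_i^-b_i)$. We obtain a continuous-time counterpart of the theorem of Bayraktar and Zhou (2019).

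COROLLARY 2.4. *Let $-\infty\le b_i<a_i\le\infty$. There is a $Q\in\mathcal M$ with $b_i<V_i(Q)<a_i$ for all $i$ iff there is no arbitrage at some quotes $b',a'$ with $b_i<b_i'\le a_i'<a_i$ for all $i$.*

The hedging statement behind these results is our second main theorem.

THEOREM 2.5. *For every $\varphi\in\mathbb R^N$,*

$$\sup\{c\in\mathbb R:\text{ some strategy with position }\varphi\text{ guarantees }c\}=\inf_{Q\in\mathcal M}\varphi\cdot V(Q).\tag{2.3}$$

The strategies constructed in the proof have a credit line and an exceptional null set that do not depend on $\theta$. The same formulas apply when the holders exercise at arbitrary stopping times.

COROLLARY 2.6. *Let $p\in\operatorname{ri}\mathcal A$, and let $g^0$ be a further bounded regular American payoff, with value $V_0(Q)$. Let $\pi$ be the infimum of all $x$ such that, for some $\varphi$, a strategy with position $(-1,\varphi)$ guarantees $\varphi\cdot p-x$. Then*

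$$\pi=\sup\{V_0(Q):Q\in\mathcal M,\ V(Q)=p\}.$$

Two examples mark the limits of Theorem 2.3. In both, $S=0$. The first is a small instance of the effect found by Hobson and Neuberger (2017). It shows that the extension in case (b) cannot always be omitted.

EXAMPLE 2.7. Let $T=2$, and let $\mathbf F$ reveal only a fair coin $\eta\in\{0,1\}$, at time 1. A European option pays $\eta$. An American option pays $-t$ on $[0,1]$ and $-1+2\eta(t-1)$ on $[1,2]$. The measures in $\mathcal M^0$ give the prices $(q,(2q-1)^+)$, $0<q<1$. The point $(1/2,1/4)$ is not of this form. It is interior to the convex hull of these prices, and hence to $\mathcal A$.

The second shows that absence of arbitrage does not imply calibration on the relative boundary. Its drift is of the kind that causes immediate arbitrage in Delbaen and Schachermayer (1995).

EXAMPLE 2.8. Let $T=1$ and let $\mathbf F$ be generated by a Brownian motion $W$. We use case (a). The only option is American, and $g$ is $W_t+\sqrt t$ stopped on reaching $\pm1$. We claim that $0\in\mathcal A\setminus\mathcal K$.

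Let $Q\sim P$ have density process $Z$. For $t<1/4$, put $\tau_t=t\wedge\inf\{s:|W_s|=\sqrt t\}$. Then $|g_{\tau_t}|\le2\sqrt t$ and, by scaling, $Eg_{\tau_t}=c\sqrt t$ with $c>0$. Hence $E_Qg_{\tau_t}\ge\sqrt t\,(c-2E|Z_t-1|)>0$ for small $t$, and $0\notin\mathcal K$.

A short position at price 0 yields nothing if it is exercised at once. For a long position, suppose that $\int g\,d\nu\ge0$. Put $R=1-\nu$ and

$$X_t=R_tg_t+\int_{[0,t]}g\,d\nu=\int_0^tR_{s-}\,dg_s.$$

For each $s>0$, the bounded process $X$ is a martingale on $[s,1]$ under an equivalent measure, so $X_s\ge0$. But $X_s/\sqrt s$ converges in law to $R_0(W_1+1)$ as $s\downarrow0$. Thus $R_0=0$ and the gain is zero.

**3. Proof of the main results.** We use three standard facts, valid on both the given basis and the model basis.

(F1) If $H$ is admissible, then $H\cdot S$ is a supermartingale under every equivalent σ-martingale measure [Ansel and Stricker (1994)].

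(F2) Suppose that a semimartingale $S'$ has equivalent σ-martingale measures, and that a bounded $X$ has nonpositive expectation under all of them. Then $(H\cdot S')_T\ge X$ for some admissible $H$ [Delbaen and Schachermayer (1998)].

(F3) An equivalent measure with density process $Z$ is a σ-martingale measure iff $Z_-\cdot S+[Z,S]$ is a σ-martingale under the reference probability. This condition is linear in $Z$ and can be checked separately on the members of a finite predictable partition. Hence $\mathcal M$ is convex. It is also stable under *pasting*: if $Q,Q^j\in\mathcal M$ have density processes $Z,Z^j$, and $(A_j)$ is a finite partition in $\mathcal G_\sigma$, then

$$Z_\sigma\sum_j1_{A_j}Z^j_T/Z^j_\sigma$$

is the density of an element of $\mathcal M$. We say that this measure follows $Q$ up to $\sigma$, and then $Q^j$ on $A_j$.

In case (b), $\mathbf F$-martingales are $\mathbf G$-martingales, and stochastic integrals computed in $\mathbf F$ are unchanged in $\mathbf G$. Also, the product of any $Q\in\mathcal M^0$ with Wiener measure belongs to $\mathcal M$. Below, $P$ and $E$ refer to the reference probability of the model basis.

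We start with the bound that a pricing measure imposes on strategies.

LEMMA 3.1. *If a strategy with position $\varphi$ guarantees a random variable $\xi$ that is bounded below, then $E_Q\xi\le\varphi\cdot V(Q)$ for every $Q\in\mathcal M$.*

PROOF. Let $\varepsilon>0$. By right-continuity, there are $\mathbf G$-stopping times $\tau_i$, $i\in I_-$, with values in a finite set $0=t_0<\cdots<t_n=T$, such that $E_Qg^i_{\tau_i}\ge V_i(Q)-\varepsilon$. Substitute $\tau=(\tau_i)$ for $\theta$.

Let $\theta^l$ be obtained from $\tau$ by replacing every coordinate larger than $t_l$ with $T$. It is $\mathcal G_{t_l}$-measurable and takes finitely many values. By the definition of a strategy, $H^\tau=H^{\theta^l}$ on $(t_l,t_{l+1}]$ and $\nu^\tau=\nu^{\theta^l}$ on $[t_l,t_{l+1})$. Thus $H^\tau$ is admissible in $\mathbf G$, the $\nu^{\tau,i}$ are exercise processes in $\mathbf G$, and $\Pi(\tau)\ge\xi$.

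For an exercise process $\nu$, the times $\rho_u=\inf\{t:\nu_t\ge u\}$ are stopping times. Therefore

$$E_Q\int g^i\,d\nu=\int_0^1E_Qg^i_{\rho_u}\,du\le V_i(Q).$$

Together with (F1), this gives $E_Q\xi\le\varphi\cdot V(Q)+\varepsilon|\varphi|$. □

For the converse, fix $\varepsilon>0$. Inequality (2.1) survives refinement of the grid, so one grid $(\sigma_k)$ serves all American options, with processes $\delta^i$. Write $\mathcal H_k=\mathcal G_{\sigma_k}$. For $Q\in\mathcal M$, define

$$Y^i_k(Q)=E_Q[g^i_T\mid\mathcal H_k]\quad(i\in I_e),\qquad Y^i_k(Q)=\operatorname*{ess\,sup}_{\kappa\ge k}E_Q[g^i_{\sigma_\kappa}\mid\mathcal H_k]\quad(i\in I_a),$$

where $\kappa$ ranges over the finite stopping times of $(\mathcal H_l)$. Put $C_k(Q)=E_Q[Y_{k+1}(Q)\mid\mathcal H_k]$. Then

$$Y^i_k=C^i_k\quad(i\in I_e),\qquad Y^i_k=\max(g^i_{\sigma_k},C^i_k)\quad(i\in I_a),\qquad Y_k=g_T\ \text{ on }\{\sigma_k=T\}.\tag{3.1}$$

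By the Bayes formula, the values of $Y_k(Q)$ and $C_k(Q)$ on a set in $\mathcal H_k$ depend only on $Z_T/Z_{\sigma_k}$ on that set.

Given a stopping time $\tau$, let $\kappa=\min\{k:\tau\le\sigma_k\}$. By (2.1), the integrand $\delta^i_\tau1_{(\tau,\sigma_\kappa]}$ is admissible, with terminal gain at least $g^i_\tau-g^i_{\sigma_\kappa}-\varepsilon$. Hence (F1) yields

$$|V_i(Q)-Y_0^i(Q)|\le\varepsilon\qquad\text{for all }Q\in\mathcal M\text{ and all }i.\tag{3.2}$$

The next lemma is a case of the conditional Lyapunov theorem of Dynkin and Evstigneev (1976). We include a proof by the extreme point method of Lindenstrauss (1966).

LEMMA 3.2. *Let $\xi$ be an integrable, $\mathbb R^N$-valued, $\mathcal H_{k+1}$-measurable random variable vanishing on $\{\sigma_k=T\}$. Let $w$ be $\mathcal H_{k+1}$-measurable with $0\le w\le1$. Then $E[1_A\xi\mid\mathcal H_k]=E[w\xi\mid\mathcal H_k]$ for some $A\in\mathcal H_{k+1}$.*

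PROOF. Put $B=\{\sigma_k<T\}$. For rationals $0<s<t<T$, choose $U_{s,t}$ as in Definition 2.2. On $B$, let $U=U_{s,t}$ for the first pair, in a fixed enumeration, with $\sigma_k<s<t<\sigma_{k+1}$. Set $U=0$ elsewhere. Then $U$ is $\mathcal H_{k+1}$-measurable.

For every $\mathcal H_k$-measurable $x$, independence gives

$$P(U=x,\ B)\le\sum_{s,t}P(U_{s,t}=x,\ \sigma_k<s)=0.$$

So the conditional law of $U$ given $\mathcal H_k$ is atomless on $B$. Using conditional quantiles of $U$, we can therefore split any $D\in\mathcal H_{k+1}$, $D\subseteq B$, into sets $D_0,\dots,D_N\in\mathcal H_{k+1}$ with equal conditional probabilities given $\mathcal H_k$.

Consider the $\mathcal H_{k+1}$-measurable $u$ with $0\le u\le1_B$ and $E[u\xi\mid\mathcal H_k]=E[w\xi\mid\mathcal H_k]$. They form a nonempty, convex, weak\* compact subset of $L^\infty$. Let $u$ be an extreme point.

Suppose that $D=\{\eta\le u\le1-\eta\}$ has positive probability for some $\eta>0$, and split $D$ as above. The $N+1$ vectors $E[1_{D_j}\xi\mid\mathcal H_k]$ are linearly dependent. Choose an $\mathcal H_k$-measurable unit vector $(\alpha_j)$ with $\sum_j\alpha_jE[1_{D_j}\xi\mid\mathcal H_k]=0$, and put $v=\sum_j\alpha_j1_{D_j}$. Then $Ev^2=P(D)/(N+1)>0$, and both $u\pm\eta v$ belong to our set. This contradicts extremality, so $u$ is an indicator. □

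We use this to replace a random choice between two models by a choice made on an event. This is the purification idea of Dvoretzky, Wald and Wolfowitz (1951).

LEMMA 3.3. *The set $\mathcal C_k=\{C_k(Q):Q\in\mathcal M\}$ is convex. Moreover, $1_Ac+1_{A^c}c'\in\mathcal C_k$ whenever $c,c'\in\mathcal C_k$ and $A\in\mathcal H_k$.*

PROOF. The second assertion follows by pasting at $\sigma_k$.

For the first, let $Q^1,Q^2\in\mathcal M$ and $0<\lambda<1$. After pasting, we may assume that the two measures agree on $\mathcal H_k$. Put $Y^{(j)}=Y_{k+1}(Q^j)$ and

$$L^j=Z^j_{\sigma_{k+1}}/Z^j_{\sigma_k},\qquad L=\lambda L^1+(1-\lambda)L^2,\qquad w=\lambda L^1/L.$$

By (3.1), $\xi=L(Y^{(1)}-Y^{(2)})$ vanishes on $\{\sigma_k=T\}$. Let $A$ be given by Lemma 3.2. Let $Q$ follow $\lambda Q^1+(1-\lambda)Q^2$ up to $\sigma_{k+1}$, and then $Q^1$ on $A$ and $Q^2$ on $A^c$. Then

$$\begin{aligned}C_k(Q)&=E[L(1_AY^{(1)}+1_{A^c}Y^{(2)})\mid\mathcal H_k]\\&=E[L(wY^{(1)}+(1-w)Y^{(2)})\mid\mathcal H_k]=\lambda C_k(Q^1)+(1-\lambda)C_k(Q^2).\qquad\square\end{aligned}$$

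Fix a position $\varphi$. A *remaining position at step $k$* is an $\mathcal H_k$-measurable vector $r$ such that $0\le r_i\le\varphi_i$ for $i\in I_+$, $r_i\in\{\varphi_i,0\}$ for $i\in I_-$, and $r_i=\varphi_i$ otherwise. Put

$$h_k(r)=\operatorname*{ess\,inf}_{Q\in\mathcal M}\ r\cdot Y_k(Q).$$

Then $|h_k(r)|\le\Gamma|\varphi|$, and $h_k(r)=r\cdot g_T$ on $\{\sigma_k=T\}$.

The following lemma tells the trader how much to exercise at $\sigma_k$. The use of a minimax theorem for divisible exercise goes back to Bayraktar and Zhou (2016). In the products $(r-r')\cdot g_{\sigma_k}$ below, only American coordinates occur.

LEMMA 3.4. *Let $r$ be a remaining position at step $k$, and let $J\subseteq I_-$. There is a remaining position $r'$ at step $k$, with $0\le r_i'\le r_i$ on $I_+$, $r_i'=0$ on $J$ and $r_i'=r_i$ elsewhere, such that*

$$h_k(r)\le(r-r')\cdot g_{\sigma_k}+E_Q[h_{k+1}(r')\mid\mathcal H_k]\qquad\text{for all }Q\in\mathcal M.\tag{3.3}$$

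PROOF. The vectors $r'$ satisfying the constraints form a convex, weak\* compact set $\mathcal R\subseteq L^\infty(\mathcal H_k;\mathbb R^N)$. For $r'\in\mathcal R$ and $c\in\mathcal C_k$, put

$$\Phi(r',c)=(r-r')\cdot g_{\sigma_k}+r'\cdot c.$$

The pointwise maximum over $r'$ is attained in $\mathcal R$ and equals

$$\Phi^*(c)=\sum_{i\in I_+}r_i\max(g^i_{\sigma_k},c^i)+\sum_{i\in J}r_ig^i_{\sigma_k}+\sum_{i\notin I_+\cup J}r_ic^i.$$

Since $r_i\le0$ on $I_-$, (3.1) gives

$$\Phi^*(C_k(Q))\ge r\cdot Y_k(Q)\ge h_k(r).\tag{3.4}$$

The function $E\Phi$ is affine in each variable and weak\* continuous in $r'$, and $\mathcal C_k$ is convex by Lemma 3.3. The minimax theorem of Fan (1953) provides $r'\in\mathcal R$ with

$$\inf_cE\Phi(r',c)=\inf_cE\Phi^*(c).$$

By the second part of Lemma 3.3, both families $\{\Phi(r',c)\}_c$ and $\{\Phi^*(c)\}_c$ are directed downwards. Hence their essential infima have the same expectation. The first is at most the second, so they coincide. By (3.4),

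$$\Phi(r',c)\ge h_k(r)\qquad\text{for all }c\in\mathcal C_k.\tag{3.5}$$

Pasting at $\sigma_{k+1}$ shows that $\{r'\cdot Y_{k+1}(Q):Q\in\mathcal M\}$ is also directed downwards. Choose $Q^n$ with $r'\cdot Y_{k+1}(Q^n)\downarrow h_{k+1}(r')$. Given $Q\in\mathcal M$, apply (3.5) to the measure that follows $Q$ up to $\sigma_{k+1}$ and $Q^n$ afterwards. Letting $n\to\infty$ gives (3.3). □

PROOF OF THEOREM 2.5. Lemma 3.1 gives the inequality $\le$ in (2.3). We prove the reverse inequality in three steps.

*Step 1: positions.* A *history* is a finite sequence $e=(J_0,\dots,J_k)$ of pairwise disjoint subsets of $I_-$. It records the short positions settled at $\sigma_0,\dots,\sigma_k$. Let $e^-$ be $e$ with its last entry removed.

For the empty history, put $r^\varnothing=\varphi$ and $b^\varnothing=h_0(\varphi)$. Recursively, let $r^e$ be given by Lemma 3.4 with $r=r^{e^-}$ and $J=J_k$, and put $b^e=h_{k+1}(r^e)$. The variable

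$$X^e=b^{e^-}-(r^{e^-}-r^e)\cdot g_{\sigma_k}-b^e\tag{3.6}$$

satisfies $|X^e|\le3\Gamma|\varphi|$ and $E_Q[X^e\mid\mathcal H_k]\le0$ for all $Q\in\mathcal M$. Also,

$$b^e=r^e\cdot g_T\qquad\text{on }\{\sigma_{k+1}=T\}.\tag{3.7}$$

In case (b), replace $r^e$, $b^e$ and $X^e$ by their integrals over the Wiener coordinate. This turns $\mathcal G_\sigma$-measurable variables into $\mathcal F_\sigma$-measurable ones, for every $\mathbf F$-stopping time $\sigma$. It preserves (3.6), (3.7), the bounds and the constraints on the positions. Testing against products of elements of $\mathcal M^0$ with Wiener measure, we obtain

$$E_Q[X^e\mid\mathcal F_{\sigma_k}]\le0\qquad\text{for all }Q\in\mathcal M^0.\tag{3.8}$$

In case (a), (3.8) holds already. From here on we work on the given basis.

*Step 2: hedges.* Let $S'=1_{(\sigma_k,\sigma_{k+1}]}\cdot S$. Every element of $\mathcal M^0$ is a σ-martingale measure for $S'$. Let $Q'$ be any equivalent σ-martingale measure for $S'$. By the criterion in (F3), the measure that follows $Q'$ on $(\sigma_k,\sigma_{k+1}]$, and a fixed element of $\mathcal M^0$ before and after, belongs to $\mathcal M^0$. Since $X^e$ is $\mathcal F_{\sigma_{k+1}}$-measurable, (3.8) gives $E_{Q'}X^e\le0$.

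By (F2), there is an admissible $H^e$, vanishing outside $(\sigma_k,\sigma_{k+1}]$, with $(H^e\cdot S)_T\ge X^e$. By (F1), $H^e\cdot S\ge-3\Gamma|\varphi|$. There are countably many histories, so all these relations hold outside one null set.

*Step 3: the strategy.* Given $\theta$, put $\kappa_i=\min\{k:\theta_i\le\sigma_k\}$ for $i\in I_-$. Let $e(k)$ be the history with entries $J_l=\{i:\kappa_i=l\}$, $l\le k$, and let $e(-1)=\varnothing$. The history $e(k)$ is $\mathcal F_{\sigma_k}$-measurable and takes finitely many values. Put $n=\min\{k:\sigma_k=T\}$.

At $\sigma_k$, for $k<n$, the trader exercises $r_i^{e(k-1)}-r_i^{e(k)}$ units of each option $i\in I_+$. The remainder is exercised at $T$.

Let $H=H^{e(k)}$ on $(\sigma_k,\sigma_{k+1}]$. This process is $S$-integrable up to each $\sigma_m$, and hence on $[0,T]$. Summing (3.6) gives, for $m\ge1$,

$$(H\cdot S)_{\sigma_m}+\sum_{k<m}(r^{e(k-1)}-r^{e(k)})\cdot g_{\sigma_k}+b^{e(m-1)}\ \ge\ h_0(\varphi).\tag{3.9}$$

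Each coordinate of the position moves monotonically towards zero, so the sum in (3.9) is bounded in absolute value by $\Gamma|\varphi|$. Thus $(H\cdot S)_{\sigma_m}\ge-3\Gamma|\varphi|$ for all $m$, and $H\cdot S\ge-6\Gamma|\varphi|$.

Take $m=n$ in (3.9) and use (3.7). The left side is then the payoff the trader would receive if each short position $i$ were exercised at $\sigma_{\kappa_i}$. To account for its exercise at $\theta_i$, put

$$H^\theta=H+\sum_{i\in I_-}|\varphi_i|\,\delta^i_{\theta_i}1_{(\theta_i,\sigma_{\kappa_i}]}.$$

By (2.1), the $i$th added term is admissible and gains at least $|\varphi_i|(g^i_{\theta_i}-g^i_{\sigma_{\kappa_i}}-\varepsilon)$.

The holding at time $t$ depends only on exercises of the holders strictly before $t$. The trader's own exercises up to $t$ depend only on those up to $t$. We have therefore defined a strategy. By (3.2),

$$\Pi(\theta)\ge h_0(\varphi)-\varepsilon|\varphi|\ge\inf_{Q\in\mathcal M}\varphi\cdot V(Q)-2\varepsilon|\varphi|.$$

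Since $\varepsilon$ was arbitrary, (2.3) follows. □

Theorem 2.5 identifies the closed convex hull of $\mathcal K$. To return to $\mathcal K$ itself, we choose among finitely many models shortly after time zero, in a way that depends continuously on the weights.

LEMMA 3.5. *Let $Q^0,\dots,Q^m\in\mathcal M$ and $\eta>0$. There are measures $Q_\lambda\in\mathcal M$, indexed by the probability vectors $\lambda=(\lambda_0,\dots,\lambda_m)$, such that $\lambda\mapsto V(Q_\lambda)$ is continuous and*

$$\Big|V(Q_\lambda)-\sum_j\lambda_jV(Q^j)\Big|\le\eta\qquad\text{for all }\lambda.$$

PROOF. For $0<s<T$, let $G_s(Q)$ be the vector of conditional values at time $s$. Its coordinates are $E_Q[g^i_T\mid\mathcal G_s]$ for $i\in I_e$, and $\operatorname{ess\,sup}_{\tau\ge s}E_Q[g^i_\tau\mid\mathcal G_s]$ for $i\in I_a$. Put

$$o_s=\sum_{i\in I_a}\sup_{t\le s}|g^i_t-g^i_s|.$$

This variable is bounded, $\mathcal G_s$-measurable, and tends to zero as $s\downarrow0$. Comparing $\tau$ with $\tau\vee s$ gives

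$$|V(Q)-E_QG_s(Q)|\le E_Q\,o_s.\tag{3.10}$$

For fixed $Q$, each coordinate of $G_s(Q)$ is a bounded supermartingale. Along $s=1/l\downarrow0$, it converges a.s. to a $\mathcal G_0$-measurable variable, hence to a constant. By (3.10), $G_s(Q)\to V(Q)$.

By Definition 2.2, there is a $\mathcal G_s$-measurable $U$ with an atomless law. After a transformation, we may assume that it is uniform under $Q^0$. Let $A_j(\lambda)$ be the event that $U$ lies in the $j$th of the consecutive intervals of lengths $\lambda_0,\dots,\lambda_m$. Let $Q_\lambda$ follow $Q^0$ up to $s$, and then $Q^j$ on $A_j(\lambda)$.

The map $\lambda\mapsto Q_\lambda$ is continuous in total variation, and $V$ is Lipschitz in total variation. Moreover, $G_s(Q_\lambda)=\sum_j1_{A_j(\lambda)}G_s(Q^j)$, and $Q_\lambda=Q^0$ on $\mathcal G_s$. Hence (3.10) gives

$$\Big|V(Q_\lambda)-\sum_j\lambda_jV(Q^j)\Big|\le E_{Q^0}\,o_s+\sum_jE_{Q^0}|G_s(Q^j)-V(Q^j)|.$$

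The right side does not depend on $\lambda$ and tends to zero along $s=1/l$. □

PROOF OF THEOREM 2.3. The set $\mathcal K$ is bounded, and Lemma 3.5 gives $\operatorname{conv}\mathcal K\subseteq\overline{\mathcal K}$. Thus $\overline{\mathcal K}$ is compact and convex.

*Absence of arbitrage.* Lemma 3.1 shows that $\mathcal K\subseteq\mathcal A$ and that no $p\in\overline{\mathcal K}$ admits a sure profit. If $p\notin\overline{\mathcal K}$, separation gives a $\varphi$ with $\varphi\cdot p<\inf_Q\varphi\cdot V(Q)$. Theorem 2.5 then provides a sure profit. In particular, $\mathcal A\subseteq\overline{\mathcal K}$.

*Calibration.* Let $p\in\operatorname{ri}\overline{\mathcal K}$. A convex set and its closure have the same relative interior, so $p\in\operatorname{ri}\operatorname{conv}\mathcal K$. Choose a simplex in $\operatorname{conv}\mathcal K$ containing a closed ball $B$ of the affine hull of $\mathcal K$, with centre $p$ and radius $\eta>0$.

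Write each vertex of the simplex as a convex combination of points of $\mathcal K$. Barycentric coordinates then give measures $Q^0,\dots,Q^m$ and a continuous map $x\mapsto\lambda(x)$ such that

$$x=\sum_j\lambda_j(x)V(Q^j),\qquad x\in B.$$

With $Q_\lambda$ from Lemma 3.5, the map $x\mapsto p+x-V(Q_{\lambda(x)})$ is continuous and sends $B$ into itself. By Brouwer's theorem it has a fixed point $x$, and $V(Q_{\lambda(x)})=p$.

This proves (2.2). The equality $\operatorname{ri}\mathcal A=\operatorname{ri}\mathcal K$ follows, because both sets lie between $\operatorname{ri}\overline{\mathcal K}$ and $\overline{\mathcal K}$. □

PROOF OF COROLLARY 2.4. *Necessity*: Take $b'=a'=V(Q)$ and use $\mathcal K\subseteq\mathcal A$.

*Sufficiency*: Suppose that the compact box $B=\prod_i[b_i',a_i']$ misses $\overline{\mathcal K}$. Separation gives a $\varphi$ with

$$\sum_i(\varphi_i^+a_i'-\varphi_i^-b_i')=\max_{p\in B}\varphi\cdot p<\inf_Q\varphi\cdot V(Q).$$

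Theorem 2.5 then yields an arbitrage at $b',a'$, a contradiction. Hence $B$ meets $\overline{\mathcal K}$, and the open box $\prod_i(b_i,a_i)$ meets $\mathcal K$. □

PROOF OF COROLLARY 2.6. Let $\mathcal K'$ be the set of vectors $(V_0(Q),V(Q))$. By Theorem 2.3, its closure is compact and convex, and this closure projects onto $\overline{\mathcal K}$. Define the concave function

$$m(q)=\max\{v:(v,q)\in\overline{\mathcal K'}\},\qquad q\in\overline{\mathcal K}.$$

Linear maps commute with relative interiors of convex sets [Rockafellar (1970), Theorem 6.6]. So $(v,p)\in\operatorname{ri}\overline{\mathcal K'}$ for some $v$. The segment from this point to $(m(p),p)$ lies in $\operatorname{ri}\overline{\mathcal K'}\subseteq\mathcal K'$, except possibly for its last point. Hence the supremum in the corollary equals $m(p)$, and Lemma 3.1 gives $\pi\ge m(p)$.

Since $p\in\operatorname{ri}\overline{\mathcal K}$, the function $m$ has a supergradient $\varphi$ at $p$. Thus

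$$-V_0(Q)+\varphi\cdot V(Q)\ge\varphi\cdot p-m(p)\qquad\text{for all }Q\in\mathcal M.$$

Theorem 2.5, applied to the position $(-1,\varphi)$, gives $\pi\le m(p)$. □
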